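\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Bock}{\mathrm{Bock}^{\bullet}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\fib}{fib}
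\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ch}{ch}

\title[Special values via characteristic series]{Special values of zeta functions of $F$-gauges via characteristic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2025, Mondal computed the $p$-adic norm of the special values of the zeta function of a dualizable $F$-gauge over a finite field, with no semisimplicity hypothesis. We give a short proof of his theorem in full generality. We replace geometric syntomic cohomology by a perfect complex over $\Zp[[\theta]]$ with the same Bockstein complexes, and compute the leading coefficient of its characteristic series in two ways. The proof needs no d\'evissage of $F$-gauges, and no slopes, Dieudonn\'e theory, de Rham--Witt complexes or $K$-theory.
\end{abstract}

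\maketitle
\tableofcontents

\section{Introduction}

Fix a finite field $k=\mathbb{F}_q$ with $q=p^n$ elements. The zeta function of a smooth proper variety over $k$ is a rational function of $q^{-s}$, and one would like to read off its leading coefficient at an integer $s=r$ from cohomology. For surfaces and $r=1$, this is the subject of the Artin--Tate conjecture \cite{Tate}. Milne \cite{Milne} found a formula in all dimensions, and Milne--Ramachandran \cite{MR} extended its $p$-part to coherent complexes over the Raynaud ring. These formulas presuppose that $q^r$ is a semisimple eigenvalue of Frobenius. Mondal \cite{Mondal} removed this hypothesis by means of his stable Bockstein characteristic. He works with $F$-gauges \cite{FJ,Drinfeld,Bhatt}, and recovers the case of a variety from its $F$-gauge cohomology.

The purpose of this paper is to deduce Mondal's theorem from elementary algebra over a power series ring. A dualizable $F$-gauge $M$ over $k$ has a zeta function $\zeta(M,s)=Z(M,q^{-s})$ and Hodge numbers $h^{i,j}(M)$, both recalled in Section~\ref{sec:gauges}. The statement is the following.

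\begin{theorem}[{\cite[Thm.~1.1]{Mondal}}]\label{main}
For every dualizable $F$-gauge $M$ over $\mathbb{F}_q$ and every integer $r$, one has
\[
\left|\lim_{s\to r}\frac{\zeta(M,s)}{(1-q^{r-s})^{\rho}}\right|_p=\frac{1}{\mu_{\syn}(M,r)\,q^{\chi(M,r)}},
\qquad\text{where }\rho=\mathrm{ord}_{s=r}\,\zeta(M,s).
\]
\end{theorem}

The exponent of $q$ on the right is
\[
\chi(M,r):=\sum_{i\le r,\ j\in\Z}(-1)^{i+j}(r-i)\,h^{i,j}(M),
\]
and the remaining factor is defined as follows.

\begin{definition}[Mondal]\label{def:mu}
For an endomorphism $\alpha$ of $C\in D(\Zp)$, let $\Bock(C,\alpha)$ be the complex with $H^i(\fib\alpha)$ in degree $i$, whose differential is induced by the composite
\[
\fib\alpha\to C\to\cofib\alpha\simeq(\fib\alpha)[1].
\]
Now take $C=R\Gamma_{\syn}(\overline M,\Zp(r))$, where $\overline M$ is the pullback of $M$ to an algebraic closure $\overline k$. The automorphism $x\mapsto x^q$ of $\overline k$ induces an automorphism $\gamma$ of $C$. Writing $\chi^l$ for the alternating sum of the $\Zp$-lengths of cohomology groups, set
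\[
\mu_{\syn}(M,r):=p^{b},\qquad b:=\lim_{m\to\infty}\frac{\chi^l\big(\Bock(C,(\gamma-1)^m)\big)}{m}.
\]
The number $b$ is the \emph{stable Bockstein characteristic} of $(C,\gamma-1)$.
\end{definition}

We do not assume that this limit exists. The proof will show that, for large $m$, the terms of the sequence are defined and all equal to the same integer.

\begin{remark}[Earlier proofs]
Mondal proves that the stable Bockstein characteristic exists and is additive in fiber sequences. He then uses the Dieudonn\'e--Manin classification to reduce to torsion $F$-gauges and twists of $F$-gauges of $p$-divisible groups, and treats the latter by Dieudonn\'e theory. Illusie \cite[Thm.~5]{Illusie} proves the corresponding formula over the Raynaud ring. Zhang \cite[\S5]{Zhang} shows that the two formulas are equivalent; as he explains, this gives a second proof of Theorem~\ref{main}, based on Ekedahl's equivalence and Ekedahl's d\'evissage.

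Hyslop \cite{Hyslop} works over $\mathbb{F}_p$ and treats $F$-gauges with finite syntomic cohomology by linear algebra \cite[Thm.~3.12]{Hyslop}. Among the arguments for $F$-gauges that we know, this is the closest to ours. To go beyond the finite case, he lifts syntomic cohomology to a category of ``arithmetic $C(S^1,\Zp)$-modules'', and defines an Euler characteristic by computing $K_0$ of that category. Its agreement with Mondal's invariant is stated as an expectation in \cite[\S1]{Hyslop}.
\end{remark}

Our argument treats all $M$ at once. Put $\theta=\gamma-1$. The complex $C$ is given by a formula involving $W(\overline k)$. Replacing $W(\overline k)$ in this formula by its $\theta$-adic Tate module gives a perfect complex $P$ over $\Zp[[\theta]]$ with the same Bockstein complexes as $C$. We look at the characteristic series $\ch(P)$ in two ways. On the one hand, a determinant computation gives
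\[
\ch(P)=q^{\chi(M,r)}\,Z\big(M,q^{-r}(1+\theta)\big)^{-1}
\]
up to a unit (Proposition~\ref{prop:zeta}). On the other hand, the leading coefficient of $\ch(P)$ has valuation $-b$ (Proposition~\ref{prop:bock}). Together, these are the theorem. Semisimplicity plays no role, because a Jordan block $\Zp[[\theta]]/\theta^j$ has characteristic series $\theta^j$, whose leading coefficient is $1$. We also need no finiteness theorem for the cohomology of $C$, since $P$ is perfect by construction.

\begin{remark}[Sources of the method]
The method comes from Iwasawa theory. For semistable abelian varieties over function fields, Lai--Longhi--Tan--Trihan \cite{LLTT} use syntomic cohomology along the constant $\Zp$-extension to compare a characteristic series with determinants of $1-\mathrm{Frobenius}$. Proposition~\ref{prop:zeta} is an analogue of this for $F$-gauges. The link between leading coefficients and Bockstein maps is also familiar in that subject (see, e.g., \cite{BV}); Proposition~\ref{prop:bock} is a version for Mondal's stabilization, and extends \cite[Prop.~5.5]{Mondal}. Lemma~\ref{lem:det} is a standard length computation, as in \cite[\S5]{Tate}. Lemma~\ref{lem:hodge} is \cite[Prop.~6.7]{Mondal} (compare \cite{Morin}), which we prove in essentially the same way. Our contribution is the observation that $\mu_{\syn}(M,r)$ is the norm of the leading coefficient of $\ch(P)$, so that no reduction steps are needed. No result of the papers cited in these two remarks is used below.
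\end{remark}

\subsection*{Notations and conventions}
\begin{enumerate}
\item We write $W=W(k)$, $K=W[1/p]$ and $\Wb=W(\overline k)$, and $\sigma$ for the Witt vector Frobenius. We normalize by $v_p(p)=1$ and $|x|_p=p^{-v_p(x)}$.
\item Complexes are indexed cohomologically. For a chain map $f$, we take $\cofib f$ to be the mapping cone. The kernel of an endomorphism $\alpha$ of a module $N$ is written $N[\alpha]$.
\item We write $\Lambda=\Zp[[\theta]]$, and $Q\subset\Qp((\theta))$ for its fraction field. The \emph{leading coefficient} $f^*$ of $f\in Q^\times$ is the first nonzero coefficient of its Laurent expansion. The map $f\mapsto v_p(f^*)$ is a homomorphism $Q^\times/\Lambda^\times\to\Z$.
\end{enumerate}

\section{\texorpdfstring{$F$}{F}-gauges and syntomic cohomology}\label{sec:gauges}

This section recalls the objects in Theorem~\ref{main} and expresses $\chi(M,r)$ as a length. We begin with the standard description of $F$-gauges over a perfect field \cite[\S\S3.3--3.4, 4.1--4.2]{Bhatt}, which is all that we need from their theory.

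\begin{construction}\label{con:gauge}
The stack $(\Spec k)^{\syn}$ is obtained from $\Spf(W[u,t]/(ut-p))/\mathbb{G}_m$ by gluing the open loci $u\ne0$ and $t\neq0$, two copies of $\Spf W$, along $\sigma$. An \emph{$F$-gauge} $M$ is a quasicoherent complex on this stack. Explicitly, it is a $p$-complete graded complex over $W[u,t]/(ut-p)$, with components $\Fil^iM\in D(W)$ and operators
\[
t\colon\Fil^{i+1}M\to\Fil^iM,\qquad u\colon\Fil^iM\to\Fil^{i+1}M,
\]
together with a $\sigma$-semilinear isomorphism $\tau\colon M^{\infty}\to M^{-\infty}$. Here $M^{\infty}$ and $M^{-\infty}$ are the $p$-completed colimits along $u$ and along $t$. Thus there are maps
\[
\can_i\colon\Fil^iM\to M^{-\infty},\qquad
\varphi_i\colon\Fil^iM\to M^{\infty}\xrightarrow{\ \tau\ }M^{-\infty},
\]
the first linear and the second $\sigma$-semilinear. We use three facts.
\begin{enumerate}[label=(\alph*)]
\item The syntomic cohomology $R\Gamma_{\syn}(M,\Zp(r)):=R\Gamma((\Spec k)^{\syn},M\{r\})$ is the fiber of $\can_r-\varphi_r\colon\Fil^rM\to M^{-\infty}$.
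\item If $M$ is dualizable, then every $\Fil^iM$ is perfect over $W$, the map $t$ is an isomorphism for $i\ll0$, and $u$ is an isomorphism for $i\gg0$. Indeed, the graded complex is then perfect over $W[u,t]/(ut-p)$, and these properties are clear for finite free graded modules. In particular, $M^{-\infty}$ is perfect over $W$.
\item If $M$ is dualizable, its pullback to a perfect extension $k'/k$ has components $\Fil^iM\otimes_WW(k')$ and maps $\can_i\otimes1$ and $\varphi_i\otimes\sigma$, functorially in $k'$.
\end{enumerate}
\end{construction}

From now on, $M$ is dualizable. Put $M_K=M^{-\infty}[1/p]$. Since $ut=p$, each $\can_i$ becomes an isomorphism after inverting $p$. The Frobenius of $M_K$ is $F:=\varphi_0\circ\can_0^{-1}$. The relations $\can_i\circ t=\can_{i+1}$ and $\varphi_i\circ t=p\,\varphi_{i+1}$ give
\begin{equation}\label{eq:F}
\varphi_r\circ\can_r^{-1}=p^{-r}F\qquad\text{on }M_K,\text{ for all }r\in\Z.
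\end{equation}

\begin{definition}[Zeta function]\label{def:zeta}
The operator $F^n$ is $K$-linear, and one sets\footnote{The product in \cite{Mondal} is displayed over $i\ge0$. If $M_K$ has cohomology in negative degrees, these must be included, since the shift $M\mapsto M[1]$ inverts the right side of Theorem~\ref{main}.}
\[
Z(M,T):=\prod_{i\in\Z}{\det}_K\big(1-TF^n\mid H^i(M_K)\big)^{(-1)^{i+1}}.
\]
The order $\rho$ and the limit in Theorem~\ref{main} are taken in the variable $T=q^{-s}$. That is, $Z(M,T)=(1-q^rT)^{\rho}Z_1(T)$, where $Z_1$ has neither a zero nor a pole at $q^{-r}$, and the limit is $Z_1(q^{-r})$.
\end{definition}

\begin{definition}[Hodge numbers]
The derived restriction of $M$ to the locus $t=u=0$ is a perfect graded complex $\bigoplus_iM^{\mathrm{Hodge},i}$ over $k$. One sets $h^{i,j}(M):=\dim_kH^{i+j}(M^{\mathrm{Hodge},i})$.
\end{definition}

\begin{lemma}\label{lem:hodge}
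The cohomology of $\cofib(\can_r)$ has finite length over $\Zp$, and
\[
\chi^l(\cofib(\can_r))=n\,\chi(M,r).
\]
\end{lemma}

\begin{proof}
Each $\cofib(\can_i)$ is perfect over $W$ and vanishes after inverting $p$. So $a_i:=\chi^l(\cofib(\can_i))$ is defined, and $a_i=0$ for $i\ll0$ by (b). Let $\gr^i$ be the cofiber of $t\colon\Fil^{i+1}M\to\Fil^iM$; then $\chi^l(\gr^i)=a_{i+1}-a_i$. As $(t,u)$ is a regular sequence in $W[u,t]/(ut-p)$, we have $M^{\mathrm{Hodge},i}=\cofib(u\colon\gr^{i-1}\to\gr^i)$. Therefore
\[
(a_{i+1}-a_i)-(a_i-a_{i-1})=n\sum_j(-1)^{i+j}h^{i,j}(M).
\]
Summing over $i\le i'$, and then over $i'\le r-1$, gives $a_r=n\,\chi(M,r)$.
\end{proof}

\section{Characteristic series and Bockstein complexes}\label{sec:char}

Here we relate characteristic series to determinants (Lemma~\ref{lem:det}) and to Bockstein complexes (Proposition~\ref{prop:bock}). Recall that $\Lambda$ is a noetherian local unique factorization domain, so its localization at a prime element $\pi$ is a discrete valuation ring $\Lambda_{(\pi)}$.

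\begin{definition}[Characteristic series]
For a finitely generated torsion $\Lambda$-module $N$, set
\[
\ch(N):=\prod_{\pi}\pi^{\length N_{(\pi)}}\in Q^\times/\Lambda^\times,
\]
where $\pi$ runs over the prime elements up to units and the length is over $\Lambda_{(\pi)}$. This is multiplicative in short exact sequences. A complex $P$ of $\Lambda$-modules is a \emph{torsion complex} if $\bigoplus_iH^i(P)$ is finitely generated and torsion. In that case, set $\ch(P):=\prod_i\ch(H^i(P))^{(-1)^i}$.
\end{definition}

\begin{lemma}\label{lem:det}
Let $f,g\colon D\to D'$ be maps of bounded complexes of finitely generated $\Lambda$-modules that become quasi-isomorphisms over $Q$. Then their cofibers are torsion complexes, and
\[
\ch(\cofib f)=\ch(\cofib g)\cdot\prod_i{\det}_Q\big(fg^{-1}\mid H^i(D')\otimes_\Lambda Q\big)^{(-1)^i}.
\]
In particular, $\ch(\coker G)=\det G$ for a square matrix $G$ over $\Lambda$ with $\det G\ne0$.
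\end{lemma}

\begin{proof}
The first assertion is clear. For the formula, localize at a prime element $\pi$, with valuation $v_\pi$. Let $f_i,g_i\colon U_i\to U_i'$ be the induced maps on the localized $i$-th cohomology, and fix bases of $U_i$ and $U_i'$ modulo torsion. Elementary divisors and the snake lemma give
\[
\length\coker f_i-\length\ker f_i=v_\pi(\det f_i)+\length (U'_i)_{\mathrm{tors}}-\length (U_i)_{\mathrm{tors}}.
\]
By the long exact sequence, the alternating sum of the left sides is $v_\pi(\ch(\cofib f))$. Subtract the same identity for $g$. The torsion terms cancel, so the two sides of the formula have the same valuation at every $\pi$. For the last assertion, take $f=G$ and $g=1$.
\end{proof}

\begin{proposition}\label{prop:bock}
Let $P$ be a torsion complex. For all $m\gg0$, the cohomology of $\Bock(P,\theta^m)$ has finite length over $\Zp$, and
\[
\chi^l\big(\Bock(P,\theta^m)\big)=-m\,v_p(\ch(P)^*).
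\]
\end{proposition}

\begin{proof}
Write $H^i=H^i(P)$. Since $\bigoplus_iH^i$ is noetherian, for $m\gg0$ each $H^i[\theta^m]$ is the whole $\theta$-power torsion submodule of $H^i$. Then $\theta$ is injective on $N_i:=H^i/H^i[\theta^m]$. Let $R$ be the fiber of $\theta^m$ on $P$. There are exact sequences
\[
0\to H^i/\theta^m\to H^{i+1}(R)\to H^{i+1}[\theta^m]\to0,
\]
and, up to sign, the Bockstein differential is the composite
\[
H^i(R)\twoheadrightarrow H^i[\theta^m]\to H^i/\theta^m\hookrightarrow H^{i+1}(R).
\]
The middle arrow is injective for every $i$, because $H^i[\theta^{2m}]=H^i[\theta^m]$. Hence the cycles in degree $i+1$ are $H^i/\theta^m$, and the boundaries are the image of $H^i[\theta^m]$. Thus
\begin{equation}\label{eq:bock}
H^{i+1}\big(\Bock(P,\theta^m)\big)\simeq N_i/\theta^mN_i.
\end{equation}

To find the length of this module, choose an exact sequence $0\to J\to\Lambda^d\to N_i\to0$. It stays exact modulo $\theta$, since $N_i[\theta]=0$. So $J/\theta J\subset\Zp^d$ can be generated by $d$ elements, and by Nakayama's lemma so can $J$. Hence $J$ is the image of a $d\times d$ matrix $G$ over $\Lambda$. As $N_i$ is torsion, $\det G\neq0$, and $G$ identifies $\Lambda^d$ with $J$. Its reduction $G(0)$ modulo $\theta$ is therefore injective, with cokernel $N_i/\theta N_i$. By Lemma~\ref{lem:det},
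\[
\length_{\Zp}N_i/\theta N_i=v_p(\det G(0))=v_p(\ch(N_i)^*)=v_p(\ch(H^i)^*),
\]
where the last equality holds because $\ch(H^i[\theta^m])$ is a power of $\theta$. Finally, $N_i/\theta^mN_i$ is a successive extension of $m$ copies of $N_i/\theta N_i$. Taking the alternating sum of lengths in \eqref{eq:bock} gives the formula.
\end{proof}

\section{Special values of zeta functions}\label{sec:special}

We now fix $r\in\Z$, construct the complex $P$ of the introduction, and prove Theorem~\ref{main}. We start with the Tate module of $\Wb$.

\begin{construction}\label{con:L}
Make $\Wb$ a $W[\theta]$-module by letting $\theta$ act as $\sigma^n-1$. The kernel of $\theta$ is $W$. Moreover, $\theta$ is surjective, because $x\mapsto x^q-x$ is surjective on $\overline k$ and $\Wb$ is $p$-adically complete. Put
\[
\Wt:=\{(x_0,x_1,\ldots)\mid x_j\in\Wb,\ \theta x_{j+1}=x_j\},\qquad L:=\{x\in\Wt\mid x_0=0\},
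\]
with $W[\theta]$ and $\sigma$ acting on each coordinate. We get a $\sigma$-equivariant exact sequence of $W[\theta]$-modules
\begin{equation}\label{eq:ses}
0\to L\to\Wt\xrightarrow{\ x\mapsto x_0\ }\Wb\to0.
\end{equation}
On $\Wt$ the operator $\theta$ is bijective, with inverse $(x_0,x_1,\ldots)\mapsto(x_1,x_2,\ldots)$. The module $L=\varprojlim_j\Wb[\theta^j]$ is a module over $W[[\theta]]=W\otimes_{\Zp}\Lambda$. The action of $\sigma$ on $L$ is $\Lambda$-linear and satisfies $\sigma^n=1+\theta$.
\end{construction}

The next lemma is a form of the normal basis theorem.

\begin{lemma}\label{lem:free}
The $W[[\theta]]$-module $L$ is free of rank one. Consequently, a choice of generator gives an isomorphism $U\otimes_WL\simeq U\otimes_{\Zp}\Lambda$, natural in the $W$-module $U$.
\end{lemma}

\begin{proof}
Choose $e=(0,e_1,e_2,\ldots)\in L$ with $e_1=1$. The map $\theta^{j-1}\colon\Wb[\theta^j]\to W$ sends $e_j$ to $1$ and has kernel $\Wb[\theta^{j-1}]$. By induction, $e_1,\ldots,e_j$ is a $W$-basis of $\Wb[\theta^j]$. In other words, $a\mapsto ae_j$ is an isomorphism from $W[[\theta]]/\theta^j$ to $\Wb[\theta^j]$. In the limit, $e$ is a basis of $L$.
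\end{proof}

\begin{construction}\label{con:P}
Represent $\Fil^rM$ and $M^{-\infty}$ by bounded complexes $A$ and $B$ of finite free $W$-modules. Represent $\can_r$ and $\varphi_r$ by chain maps $\can,\varphi\colon A\to B$, linear and $\sigma$-semilinear respectively. For each of the three modules $N$ in \eqref{eq:ses}, form the complex of $\Zp[\theta]$-modules
\[
S(N):=\cofib\big(\can\otimes1-\varphi\otimes\sigma\colon A\otimes_WN\to B\otimes_WN\big).
\]
We set
\[
C:=S(\Wb)[-1],\qquad P:=S(L).
\]
By (a) and (c) of Construction~\ref{con:gauge}, $C$ is $R\Gamma_{\syn}(\overline M,\Zp(r))$, with $\gamma$ acting as $1\otimes\sigma^n=1+\theta$. By Lemma~\ref{lem:free}, $P$ is a bounded complex of finite free $\Lambda$-modules.
\end{construction}

\begin{lemma}\label{lem:same}
For every $m\ge1$, the complexes $\Bock(C,\theta^m)$ and $\Bock(P,\theta^m)$ are isomorphic.
\end{lemma}

\begin{proof}
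As the terms of $A$ and $B$ are free, \eqref{eq:ses} stays exact after applying $S$. This gives a fiber sequence $C\to P\to S(\Wt)$ in $D(\Zp[\theta])$. Since $\theta$ is bijective on $S(\Wt)$, the map $C\to P$ induces an isomorphism on the fibers of $\theta^m$. It commutes with the Bockstein differentials, which are natural in objects of $D(\Zp[\theta])$.
\end{proof}

\begin{proposition}\label{prop:zeta}
The complex $P$ is a torsion complex, and in $Q^\times/\Lambda^\times$ we have
\[
\ch(P)=q^{\chi(M,r)}\,Z\big(M,q^{-r}(1+\theta)\big)^{-1}.
\]
\end{proposition}

\begin{proof}
We will apply Lemma~\ref{lem:det} to the maps
\[
f=\can\otimes1-\varphi\otimes\sigma,\qquad g=\can\otimes1
\]
from $A\otimes_WL$ to $B\otimes_WL$. By Lemma~\ref{lem:free}, $\cofib g\simeq\cofib(\can)\otimes_{\Zp}\Lambda$. As $\Lambda$ is flat over $\Zp$ and $\ch(\Lambda/p)=p$, Lemma~\ref{lem:hodge} shows that $g$ is a quasi-isomorphism over $Q$ and that
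\[
\ch(\cofib g)=p^{n\chi(M,r)}=q^{\chi(M,r)}.
\]

Next, fix $i$ and let $V=H^i(M_K)$. By \eqref{eq:F}, $fg^{-1}$ acts on
\[
H^i(B\otimes_WL)\otimes_\Lambda Q=(V\otimes_WL)\otimes_\Lambda Q\simeq V\otimes_{\Qp}Q
\]
as $1-\Psi$, where $\Psi$ is induced by $p^{-r}F\otimes\sigma$ on $V\otimes_WL$. The operator $\Psi$ is $Q$-linear, and it is $\sigma$-semilinear for the action of $K$ on $V$. Since $\sigma^n=1+\theta$ on $L$, we have
\[
\Psi^n=q^{-r}(1+\theta)F^n.
\]
Extend scalars from $Q$ to $Q'=K((\theta))$. Then
\[
V\otimes_{\Qp}Q'=\bigoplus_{j\in\Z/n}V_j,\qquad V_j=V\otimes_{K,\sigma^j}Q',
\]
and semilinearity gives $\Psi(V_j)\subset V_{j-1}$. For an operator that permutes $n$ summands cyclically, block row reduction gives $\det(1-\Psi)=\det(1-\Psi^n\mid V_0)$. Hence
\[
{\det}_Q(1-\Psi)={\det}_K\big(1-q^{-r}(1+\theta)F^n\mid V\big).
\]
The right side is a polynomial in $\theta$ with value $1$ at $\theta=-1$, so both sides are nonzero elements of $Q$. Thus $f$ is also a quasi-isomorphism over $Q$, and Lemma~\ref{lem:det} gives the proposition.
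\end{proof}

It remains to compare leading coefficients.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop:zeta}, $P$ is a torsion complex. By Lemma~\ref{lem:same} and Proposition~\ref{prop:bock}, the quotient $\chi^l(\Bock(C,(\gamma-1)^m))/m$ is defined and equals the integer $-v_p(\ch(P)^*)$ for all $m\gg0$. So the limit in Definition~\ref{def:mu} exists, and
\[
\mu_{\syn}(M,r)=|\ch(P)^*|_p.
\]
In the notation of Definition~\ref{def:zeta}, we have $Z(M,q^{-r}(1+\theta))=(-\theta)^{\rho}Z_1(q^{-r}(1+\theta))$, whose leading coefficient is $\pm Z_1(q^{-r})$. Proposition~\ref{prop:zeta} now gives
\[
\mu_{\syn}(M,r)=q^{-\chi(M,r)}\,|Z_1(q^{-r})|_p^{-1}.
\]
Since $Z_1(q^{-r})=\lim_{s\to r}\zeta(M,s)/(1-q^{r-s})^{\rho}$, this is the required formula.
\end{proof}

\begin{thebibliography}{LLTT16}

\bibitem[Bha22]{Bhatt}
B.~Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, 2022, \url{https://www.math.ias.edu/~bhatt/teaching/mat549f22/lectures.pdf}.

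\bibitem[BV06]{BV}
D.~Burns and O.~Venjakob, \emph{On the leading terms of zeta isomorphisms and $p$-adic $L$-functions in non-commutative Iwasawa theory}, Doc. Math., Extra Vol. (2006), 165--209.

\bibitem[Dri20]{Drinfeld}
V.~Drinfeld, \emph{Prismatization}, arXiv:2005.04746.

\bibitem[FJ21]{FJ}
J.-M.~Fontaine and U.~Jannsen, \emph{Frobenius gauges and a new theory of $p$-torsion sheaves in characteristic $p$}, Doc. Math. \textbf{26} (2021).

\bibitem[Hys24]{Hyslop}
L.~Hyslop, \emph{Special values without semi-simplicity via K-theory}, arXiv:2404.18367, revised version.

\bibitem[Ill26]{Illusie}
L.~Illusie, \emph{Recent developments on zeta values over finite fields, after S.~Mondal}, notes, \url{https://www.imo.universite-paris-saclay.fr/~luc.illusie/Illusie-zeta-values-Mondal.pdf}.

\bibitem[LLTT16]{LLTT}
K.~F.~Lai, I.~Longhi, K.-S.~Tan and F.~Trihan, \emph{The Iwasawa main conjecture for semistable abelian varieties over function fields}, Math. Z. \textbf{282} (2016); arXiv:1406.6128.

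\bibitem[Mil86]{Milne}
J.~S.~Milne, \emph{Values of zeta functions of varieties over finite fields}, Amer. J. Math. \textbf{108} (1986), 297--360.

\bibitem[MR15]{MR}
J.~S.~Milne and N.~Ramachandran, \emph{The $p$-cohomology of algebraic varieties and special values of zeta functions}, J. Inst. Math. Jussieu \textbf{14} (2015).

\bibitem[Mon25]{Mondal}
S.~Mondal, \emph{Zeta function of $F$-gauges and special values}, arXiv:2501.05027.

\bibitem[Mor16]{Morin}
B.~Morin, \emph{Milne's correcting factor and derived de Rham cohomology}, Doc. Math. \textbf{21} (2016), 39--48.

\bibitem[Tat66]{Tate}
J.~Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki 1965/66, Exp.~306.

\bibitem[Zha26]{Zhang}
Y.~Zhang, \emph{The stacky approach to de Rham--Witt cohomology}, arXiv:2610.28149.

\end{thebibliography}

\end{document}
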